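\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\He}{H_{\rm e}}
\newcommand{\HB}{H_{\rm BO}}

\begin{document}
\title{Time-Dependent Born--Oppenheimer Theory through Band Crossings over Polynomially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We continue the time-dependent Born--Oppenheimer approximation through band crossings. For arbitrary wave functions the molecular evolution is expressed, up to $O(\e^\infty)$ in norm, by single-band propagators and one pseudodifferential hopping operator. The formula holds for times $\e^{-M}$, for every $M$, as long as the nuclei meet the crossing set transversally. The number of passages is therefore unbounded as $\e\to0$. We allow conical crossings of any codimension and of any number of bands, and crossings of higher order such as Renner--Teller intersections.
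\end{abstract}

\section{Introduction}

In a molecule the electrons adjust quickly to the slow motion of the nuclei. Let $\e^2$ be the ratio of electronic to nuclear mass and $x\in\R^n$ the nuclear configuration. On the time scale of the nuclei the evolution is $e^{-iHt/\e}$, where
\begin{equation}
H=\frac{\e^2}{2}\bigl(-i\nabla_x+A_{\rm ext}(x)\bigr)^2+\He(x).
\end{equation}
The eigenvalues $E_j(x)$ of the electronic Hamiltonian $\He(x)$ form the energy bands. According to Born--Oppenheimer theory, a state in the $j$-th band stays there and evolves with
\begin{equation}\label{BO}
\frac{\e^2}{2}\bigl(-i\nabla_x+A_{\rm ext}+A_{\rm geo}\bigr)^2+E_j(x),
\end{equation}
where $A_{\rm geo}$ is the Berry connection.

Spohn and Teufel \cite{ST} proved two versions of this assertion for arbitrary wave functions. By their Theorem 1, a globally isolated group of bands decouples from the rest of the spectrum, with error $O(\e(1+|t|))$ at bounded energy. The bands inside the group remain coupled. By their Theorem 4, a single band is governed by \eqref{BO} with error $O(\e)$, on bounded time intervals that end before a classical trajectory reaches a crossing. These results have been extended to all orders in $\e$ \cite{NS,PST,MS} and to Coulomb interactions \cite{MS}. In these works the reduction to single bands still stops at a crossing.

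The passage through a crossing has been studied on bounded time intervals. Hagedorn \cite{Ha} treated coherent states. Fermanian Kammerer, Gamble and Hari \cite{FGH} obtained an error of almost $\e^{1/14}$ for such states at conical crossings; see also \cite{Cu}. For general states one knows the limiting Wigner measures \cite{FG,LT}, and surface hopping approximates expectation values with error $\e^{1/8}$ \cite{FL}. Two works are closest to ours. Colin de Verdi\`ere \cite{CdV} reduces a generic crossing of two bands, microlocally and to all orders, to the Landau--Zener model. Fermanian Kammerer, Lasser and Robert \cite{FLR} approximate the propagator on general data for smooth crossings of codimension one.

We remove both the stopping time and the restriction to bounded time intervals. Let $U(t)$ be the direct sum of the single-band propagators, including their higher order corrections. We construct a pseudodifferential operator $K$, concentrated at the crossing, and a time $\tau>0$ independent of $\e$, such that the molecular evolution is given by the finite sum
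\begin{equation}\label{series}
U_{\rm hop}(t)=U(t)+\sum_{k\ge1}\ \int\limits_{\substack{0\le t_1,\ t_k\le t\\ t_{i+1}-t_i\ge\tau}}
U(t-t_k)\,K\,U(t_k-t_{k-1})\cdots K\,U(t_1)\,dt_1\cdots dt_k .
\end{equation}
The error is $O(\e^\infty)$ in norm for $0\le t\le\e^{-M}$, with $M$ arbitrary. In particular \eqref{series} contains all phases and the interference between different histories. We use no normal form, and more than two bands may meet, linearly or to higher order.

Long times matter here. Heuristically, a wave spread over an energy shell comes within $\sqrt\e$ of a conical point in the plane at a rate of order $\sqrt\e$, so its band populations change only over times $\e^{-1/2}$. This is far beyond the Ehrenfest time. The difficulty on such time scales is that \eqref{series} is not unitary, and termwise bounds grow exponentially in $t$. We choose $K$ so that the hopping dynamics satisfies a flux inequality to all orders.

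Several ideas are borrowed. The expansion away from the crossing is that of \cite{NS,PST,MS}, with its singularity kept track of. Incoming and outgoing identifications are modelled on those of Isozaki and Kitada \cite{IK}. Hopping where the gap is minimal is the rule of \cite{LT,FL}. The commutator with a step function is the quantum flux of Helffer and Sj\"ostrand, as used in \cite{SZ}, and the propagation estimates use H\"ormander's positive commutator method.

The results are stated in Section 2. Section 3 relates $K$ to the Landau--Zener formula, and Section 4 contains the proofs.

\section{Main results}

Let $\cH=L^2(\R^n;\cH_{\rm e})$. As in \cite{ST}, we take $\He(x)=H_{\rm e0}+H_{\rm e1}(x)$, where $H_{\rm e0}$ is self-adjoint on $\mathcal D$ and bounded below, and $H_{\rm e1}$ is a bounded continuous family of bounded self-adjoint operators. Let $A_{\rm ext}\in C^\infty_{\rm b}(\R^n;\R^n)$. On an open set $\Lambda\subset\R^n$ we assume the following.

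\begin{itemize}
\item[\bf H] \emph{$H_{\rm e1}\in C^\infty(\Lambda;\mathcal L(\cH_{\rm e}))$.}
\item[\bf S] \emph{There are locally Lipschitz functions $E_1\le\dots\le E_N$ such that the set $\sigma_*(x)=\{E_1(x),\dots,E_N(x)\}$ lies in $\sigma(\He(x))$, at distance at least $d>0$ from the rest of the spectrum.}
\item[\bf C] \emph{There are an integer $q\ge1$ and a function $g\ge0$ with $g^2\in C^\infty(\Lambda)$ such that $E_{j+1}-E_j\ge cg^q$. If $q\ge2$, then also $E_N-E_1\le Cg^q$. The constants are locally uniform.}
\end{itemize}
We write $P_*(x)$ for the spectral projection of $\sigma_*(x)$. Where $g>0$, we write $P_j(x)$ for that of $E_j(x)$. The ranks are arbitrary.

Condition {\bf C} holds automatically for two simple bands or two Kramers doublets, with $q=1$ and $g=(E_2-E_1)/2$. It holds for $N$ simple bands with $q=1$ and $g^2$ the discriminant. It also holds if $N$ bands meet on a submanifold and split like the $q$-th power of the distance $g$ from it; Renner--Teller intersections have $q=2$. An isolated band corresponds to $N=1$, $g=1$.

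The \emph{crossing set} and the \emph{glancing set} are
\[
\cC=\{x\in\Lambda:g(x)=0\},\qquad \cG=\{(x,p):x\in\cC,\ (p\cdot\nabla)^2g^2(x)=0\}.
\]
If $g$ is comparable to the distance from a submanifold, then $\cG$ consists of the momenta tangent to it. Put $Z_0=(\Lambda\times\R^n)\setminus\cG$ and fix a compact set $\cZ\subset Z_0$. Only a neighbourhood of $\cZ$ will matter. After shrinking $\Lambda$ we may assume that $g^2$ extends to a nonnegative function in $C_{\rm b}^\infty(\R^n)$.

The width of the transition region, a regularized $g$, and the local adiabatic parameter are
\[
\ell=\e^{1/(q+1)},\qquad \lambda=(g^2+\ell^2)^{1/2},\qquad \mu=\e/\lambda^{q+1}\le1 .
\]
For $m=\e^a\lambda^b$, let $S(m)$ be the class of operator-valued symbols with
\[
\|\partial_x^\alpha\partial_p^\beta y(x,p)\|\le C_{\alpha\beta}\,m\,\lambda^{-|\alpha|},
\]
and put $\cR=\bigcap_kS(\mu^k)$. Symbols in $\cR$ decay rapidly outside the transition region $g\lesssim\ell$. We use the same letter for a symbol and for its $\e$-Weyl quantization.

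Let $\chi$ be a smooth step function, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put $\chi_\e=\chi(g/\ell)$. Choose a smooth $E_0$ with $E_1\le E_0\le E_N$, by patching expectation values of $\He$ in local unit sections of $\operatorname{Ran}P_*$. With a mollifier $\varrho_\ell$ of width $\ell$, set
\[
E_j^\e=E_0+\chi_\e(E_j-E_0)+(1-\chi_\e)\bigl((E_j-E_0)*\varrho_\ell\bigr),\qquad A_j=i\chi_\e[\nabla P_j,P_j].
\]
Both are cut off smoothly outside a neighbourhood of the $x$-projection of $\cZ$. The single-band Hamiltonians on $\cH$ are
\begin{equation}\label{Hj}
H_j=\frac{\e^2}{2}\bigl(-i\nabla_x+A_{\rm ext}+A_j\bigr)^2+E_j^\e+b_j,\qquad b_j=b_j^*\in S(\mu\e/\lambda).
\end{equation}
Where $g>\ell$, the operator $H_j-b_j$ commutes with $P_j$ and equals \eqref{BO} on $\operatorname{Ran}P_j$. The compactly supported symbol $b_j$ collects the higher order corrections. It is $O(\e^2)$ at a fixed distance from $\cC$. We let $H_j$ act on all of $\cH$ because the bundle $\operatorname{Ran}P_j$ need not extend over $\cC$.

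On $\cH^N$ put $\HB=\bigoplus_jH_j$ and $U(t)=e^{-i\HB t/\e}$. The effective dynamics is the \emph{hopping equation}
\begin{equation}\label{hop}
\partial_t\phi=-\frac i\e\HB\phi+Kv,\quad \phi(0)=\phi_0,\qquad
v(t)=\begin{cases}U(t)\phi_0',&0\le t<\tau,\\ U(\tau)\phi(t-\tau),&t\ge\tau.\end{cases}
\end{equation}
For $\phi_0'=\phi_0$ its solution is $U_{\rm hop}(t)\phi_0$. The second datum $\phi_0'$ is needed only if a passage is in progress at $t=0$.

We call a family of vectors $\psi$ \emph{localized in $\cZ$} if $(1-a)\psi=O(\e^\infty)$ for every $a\in C_c^\infty(\R^{2n})$ equal to $1$ near $\cZ$.

\begin{theorem}\label{main}
Assume {\bf H}, {\bf S} and {\bf C}, and let $\cZ\subset Z_0$ be compact. There are $\tau>0$, corrections $b_j$ as in \eqref{Hj}, and operators
\[
K:\cH^N\to\cH^N,\qquad J,R,R':\cH^N\to\cH,\qquad T,T':\cH\to\cH^N,\qquad \Pi:\cH\to\cH
\]
with compactly supported symbols and the following properties.

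(a) The symbols $\ell K$, $R$, $R'$ lie in $\cR$. Near $\cZ$, the components of $J$ satisfy $J_j-\chi_\e P_j\in S(\mu)$, the symbols $T-J^*$, $T'-J^*$, $\Pi-JJ^*$ lie in $\cR$, and $\Pi=P_*+o(1)$ is a projection commuting with $H$ modulo $O(\e^\infty)$.

(b) Let $M<\infty$ and $t_\e\le\e^{-M}$. Suppose that $\|\psi_0\|\le1$, that $\Pi\psi_0=\psi_0+O(\e^\infty)$, and that $\psi(t)=e^{-iHt/\e}\psi_0$ is localized in $\cZ$ uniformly for $0\le t\le t_\e$. Let $\phi,v$ solve \eqref{hop} with $\phi_0=T\psi_0$ and $\phi_0'=T'\psi_0$. Then
\begin{equation}\label{est}
\sup_{0\le t\le t_\e}\bigl\|\psi(t)-(J+R)\phi(t)-R'v(t)\bigr\|=O(\e^\infty).
\end{equation}
The estimate is uniform over any family of states for which the hypotheses are uniform.
\end{theorem}

The operators $R,R'$ affect only the transition region. Thus, for every $0<\gamma<1/(q+1)$,
\[
\sup_{0\le t\le t_\e}\bigl\|\mathbf 1_{\{g\ge\e^\gamma\}}\bigl(\psi(t)-J\phi(t)\bigr)\bigr\|=O(\e^\infty).
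\]
We verify the hypotheses of (b) in two situations.

\medskip\noindent\emph{(i) Globally transversal crossings}\smallskip

Here conservation of energy keeps the solution away from $\cG$.

\begin{theorem}\label{global}
Assume {\bf H}, {\bf S}, {\bf C} and $H_{\rm e1}\in C_{\rm b}^\infty(\R^n)$. Let $\Delta$ be a compact interval lying strictly below $\liminf_{|x|\to\infty}\inf\sigma(\He(x))$, and strictly below $\sigma(\He(x))\setminus\sigma_*(x)$ for $x\in\Lambda$. Suppose that the energy shell
\[
\cZ=\bigl\{(x,p):\bigl(\tfrac12p^2+\sigma(\He(x))\bigr)\cap\Delta\neq\emptyset\bigr\}
\]
lies in $Z_0$. Then \eqref{est} holds with $t_\e=\e^{-M}$, for every $M$, uniformly for all unit vectors $\psi_0\in\operatorname{Ran}\mathbf 1_\Delta(H)$.
\end{theorem}

Suppose, for example, that $\Lambda=\R^n$ and that $\cC$ consists of nondegenerate zeros of $g^2$, as in the two-mode Jahn--Teller and Renner--Teller models. Then $\cG=\cC\times\{0\}$, and $\cZ\subset Z_0$ says only that $\Delta$ avoids the energies $E_j(x)$, $x\in\cC$.

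\medskip\noindent\emph{(ii) Locally transversal crossings}\smallskip

A \emph{broken trajectory} is a Lipschitz curve $(x(t),p(t))$ in $\Lambda\times\R^n$ with $dx/dt=p$ which, on each maximal interval where $g(x(t))>0$, solves $dp/dt=-\nabla E_i(x)$ for one index $i$. Let $\Gamma\subset(\Lambda\setminus\cC)\times\R^n$ be compact and let $a\in C_c^\infty$ be supported in $\Gamma$. Fix $j$, and let $P_\Gamma:\cH\to\cH^N$ have $j$-th component $P_ja$ and all other components zero. Here $P_j$ is extended by zero outside $\Lambda\setminus\cC$.

\begin{theorem}\label{local}
Assume {\bf H}, {\bf S} and {\bf C}. Suppose that, up to time $t_*<\infty$, the broken trajectories starting in $\Gamma$ on band $j$ stay in a compact set $\cZ\subset Z_0$. Then \eqref{est} holds with $t_\e=t_*$, uniformly for $\psi_0=JP_\Gamma\varphi$ with $\|\varphi\|\le1$. In particular, for $0<\gamma<1/(q+1)$,
\[
\sup_{0\le t\le t_*}\Bigl\|\mathbf 1_{\{g\ge\e^\gamma\}}\bigl(e^{-iHt/\e}J-J\,U_{\rm hop}(t)\bigr)P_\Gamma\Bigr\|_{\mathcal L(\cH)}=O(\e^\infty).
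\]
\end{theorem}

For $N=1$ and $g=1$ we have $K=O(\e^\infty)$, $b_1=O(\e^2)$ and $J=P_1+O(\e)$ near $\cZ$. This recovers Theorem 4 of \cite{ST} for compact $\Gamma$.

We prove nothing about waves that reach $\cG$. Near $\cG$ the time between two passages can tend to zero: for $\He(x)=\operatorname{diag}(x,-x)$ near $x=0\in\R$, it equals $2\sqrt{2E}$ at small energy $E>0$. This is why $\tau$ depends on $\cZ$. If $\cC$ is a manifold of positive dimension, an energy shell that meets $\cC\times\R^n$ also meets $\cG$. Theorem \ref{local} still applies there, but for longer times the localization in Theorem \ref{main} remains a hypothesis.

\section{Semiclassics for a single passage}

The function
\[
u=p\cdot\nabla\lambda
\]
is negative while the nuclei approach $\cC$ and positive afterwards. Let $\kappa>0$ be small. Let $\theta$ increase from $0$ on $(-\infty,-\kappa]$ to $1$ on $[\kappa,\infty)$, with $\sqrt{\theta'}$ smooth. With $\Theta=\theta(u)$, the hopping operator is
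\begin{equation}\label{K}
K=\frac i\e[\HB,\Theta]\,X=\bigl(p\cdot\nabla_x\theta(u)\bigr)X+\cR,\qquad X\in\cR .
\end{equation}
The first factor is the flux through the surface $u=0$; it integrates to one along a passage. The symbol $1+X$ is a scattering matrix. Every term of it is obtained by integrating linear ordinary differential equations along the straight lines $x+tp$.

For two simple bands put $E_0=(E_1+E_2)/2$, $g=(E_2-E_1)/2$, $W=(\He-E_0)P_*$ and $W'=P_*(p\cdot\nabla W)P_*$.

\begin{proposition}\label{LZ}
Let $N=2$, $q=1$ and $\operatorname{rank}P_*=2$, and put $g_{\min}=\min_t\|W+tW'\|$. For every $C$, uniformly on $\cZ\cap\{|u|\le\kappa,\ g\le C\sqrt\e\}$,
\begin{equation}\label{LZf}
\|X_{ij}(x,p)\|^2=\exp\Bigl(-\frac{\pi g_{\min}^2}{\e\|W'\|}\Bigr)+o(1),\qquad i\ne j .
\end{equation}
\end{proposition}

Thus \eqref{series} is a version of surface hopping in which amplitudes are added in place of probabilities. The proof is at the end of Section 4.

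\section{Proofs}

\subsection{Symbols and straight lines}

Since $g^2\ge0$ has bounded second derivatives, $|\nabla g^2|\le Cg$. Hence $g$ and $\lambda$ are Lipschitz, $\lambda\in S(\lambda)$, and $u\in S(1)$ for bounded $p$.

Because $\lambda\ge\sqrt\e$, the substitution $x=\sqrt\e\,x'$ turns $S(1)$ into a bounded subset of $C_{\rm b}^\infty$, quantized with parameter $\sqrt\e$. The standard calculus for operator-valued symbols \cite[Appendix A]{Te} therefore applies. Symbols in $S(1)$ give uniformly bounded operators. Composition is given modulo $O(\e^\infty)$ by the Moyal series $y_1\#y_2=y_1y_2+\frac\e{2i}\{y_1,y_2\}+\cdots$. For $y_i\in S(m_i)$ its $k$-th term lies in $S(m_1m_2(\e/\lambda)^k)$. The series is local, so $\#$ is defined for symbols on open sets.

\emph{Negligible} means $O(\e^\infty)$, and equalities between symbols are understood modulo negligible ones. Iterations that gain a fixed power of $\e$ at each step are summed by Borel's lemma. Fix an open set $\Omega$ with $\cZ\subset\Omega\Subset Z_0$, so small that the cutoffs in $E_j^\e$ and $A_j$ equal $1$ near $\overline\Omega$. Estimates on $\Omega\cap\{u>a\}$ are meant to be uniform on $\Omega'\cap\{u\ge a'\}$ for each compact $\Omega'\subset\Omega$ and each $a'>a$, and similarly for other such regions.

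Put $W=(\He-E_0)P_*$. For $|\alpha|\ge1$ and $g>0$ we have $\|\partial^\alpha W\|\le Cg^{q-|\alpha|}$. This is trivial for $q=1$. For $q\ge2$ it follows from $\|W\|\le Cg^q$ by interpolation on balls of radius comparable to $g$. Trivialize $\operatorname{Ran}P_*$ locally and differentiate the Riesz formula for $W$ on a circle of radius $cg^q/2$. This gives the first of the bounds
\begin{equation}\label{bands}
\begin{gathered}
\|\partial^\alpha P_j\|\le Cg^{-|\alpha|},\qquad |\partial^\alpha\nabla(E_j-E_0)|\le Cg^{q-1-|\alpha|},\\
\|\partial^\alpha\bigl((\He-E_j)^{-1}P_j^\perp\bigr)\|\le Cg^{-q-|\alpha|}.
\end{gathered}
\end{equation}
The second follows from $\nabla(E_j-E_0)P_j=P_j(\nabla W)P_j$. For the third, write the reduced resolvent as $\sum_{i\ne j}(E_i-E_j)^{-1}P_i+(\He-E_j)^{-1}P_*^\perp$. Consequently
\[
\nabla W,\ \nabla(E_j^\e-E_0)\in S(\lambda^{q-1}),\qquad A_j\in S(1/\lambda),\qquad E_j^\e-E_j=O(\e/\ell).
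\]

To $H$ we associate the symbol $e=\He$, and to $H_j$ the symbol $e=e_j:=E_j^\e+\e p\cdot A_j+b_j$. In both cases $\nabla_xe\in S(1)$ and $\nabla_pe\in S(\e/\lambda)$, and the full symbol is $\frac12p^2+e+S(\e)$. Let $H',H''$ be two of these operators and $y\in S(m)$. The Moyal series gives
\begin{equation}\label{basic}
H'\#y-y\#H''=-i\e\,p\cdot\nabla_xy+e'y-ye''+S(\e m).
\end{equation}
In particular,
\begin{equation}\label{crude}
\begin{aligned}
H\#y-y\#H_j&=(\He-E_j^\e)y+S(m\e/\lambda),\\
H_i\#y-y\#H_j&=(E_i^\e-E_j^\e)y+S(m\e/\lambda).
\end{aligned}
\end{equation}
The unbounded operator $H_{\rm e0}$ does not occur in the remainders. The operator bounds in \eqref{bands} hold in $\mathcal L(\cH_{\rm e},\mathcal D)$, and so will the bounds for the symbols $J_j$ and $J_j^\pm$ below.

Next put $f=\frac12p\cdot\nabla g^2=\lambda u$. As $\overline\Omega$ avoids $\cG$, there are $\nu,\delta_0>0$ with $p\cdot\nabla_xf\ge\nu$ on $\Omega\cap\{g\le\delta_0\}$. Choose $\kappa_0>0$ with $\kappa_0\le\sqrt\nu/2$ and $\kappa_0\sup_\Omega|u|\le\nu/4$, and set
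\[
\kappa=\kappa_0/5,\qquad \Omega_\pm=\Omega\cap\{\pm u>-\kappa_0\},\qquad \Omega_0=\Omega_+\cap\Omega_-,\qquad \delta=\sqrt\ell .
\]
Symbols in $\cR$ are negligible for $g\ge\delta/4$. On $\Omega_0\cap\{g\le\delta_0\}$,
\begin{equation}\label{udot}
p\cdot\nabla_xu=(p\cdot\nabla_xf-u^2)/\lambda\ge\nu/(2\lambda).
\end{equation}
Let $z=(x,p)\in\Omega_+$ with $g\le\delta$, and put $z_t=(x+tp,p)$ for $0\le t\le t_\delta:=2\delta/\sqrt\nu$. By \eqref{udot}, $u(z_t)\ge\min(u(z),0)$. Writing $\lambda_t=\lambda(z_t)$, Taylor's formula gives
\begin{equation}\label{line}
\lambda_t^2\ge\lambda^2-2\kappa_0\lambda t+\nu t^2\ge\tfrac12(\lambda^2+\nu t^2).
\end{equation}
Thus $\lambda_t$ is comparable to $\lambda+t$, and $g(z_{t_\delta})>\delta$. The same holds on $\Omega_-$ for negative times.

\subsection{Away from the crossing}

\begin{lemma}\label{outer}
There are $b_j$ as in \eqref{Hj} and $J_j\in\chi_\e P_j+S(\mu)$ such that, on $\Omega$,
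\[
H\#J-J\#\HB\in\tfrac\e\ell\,\cR,\qquad J_i^*\#J_j-\delta_{ij}\chi_\e P_j\in\cR,\qquad J\#J^*\#J-J\in\cR .
\]
\end{lemma}

\begin{proof}
Fix $j$, write $P=P_j$, and let $h$ be the operator \eqref{Hj} with $\chi_\e=1$ and $b_j=0$. It commutes with $P$. We first work with differential operators on $\{g>\ell/4\}$, where \eqref{crude} holds for $h$ with $E_j$ in place of $E_j^\e$. By induction on $k$ we construct $I=IP$ and $b=b^*=PbP$ such that $I-P\in S(\mu)$, $b\in S(\mu\e/\lambda)$, and
\begin{equation}\label{ind}
Q:=HI-I(h+b)\in S(\mu^k\e/\lambda),\qquad F:=I^*I-P\in S(\mu^{k+1}).
\end{equation}
For $k=0$ take $I=P$ and $b=0$. Here $PQ\in S(\e^2/\lambda^2)\subset S(\mu\e/\lambda)$, because $P[\nabla P,P]P=0$.

Assume \eqref{ind}. The identity $I^*Q-Q^*I=[h+b,F]$ and \eqref{crude} show that $PQ=PQP$ is symmetric modulo $S(\mu^{k+1}\e/\lambda)$. Add its symmetric part to $b$, and add
\[
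I'=-(\He-E_j)^{-1}P^\perp Q-\tfrac12F\in S(\mu^{k+1})
\]
to $I$. Since $F=PFP$, we have $(\He-E_j)I'=-P^\perp Q$ and $PI'=-F/2$. By \eqref{crude}, these changes cancel $Q$ and $F$ up to terms with one more factor $\mu$. This is \eqref{ind} for $k+1$.

Multiply the symbols of the $k$-th increments by $1-\chi(C_k\mu)$ and sum them. As in Borel's lemma, let $C_k$ grow so fast that the series for $I$, for $(\He-E_j)I$ and for $b$ are asymptotic in their classes near $\overline\Omega$. Multiply the sums for $I$ and $b$ by $\chi_\e$ and cut them off outside a neighbourhood of $\overline\Omega$. This defines $J_j$ and $b_j$.

On $\{g>\ell\}$ we now have \eqref{ind} for all $k$, and $J_j\#P_j-J_j\in\cR$. On $\{g<2\ell\}$ the weight $\mu$ is bounded below, so we only need $H\#J_j-J_j\#H_j\in S(\e/\lambda)$. This follows from \eqref{crude}, since $(\He-E_j)J_j$ and $\chi_\e(E_j-E_j^\e)$ lie in $S(\e/\lambda)$.

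For $i\neq j$, the symbol $y=J_i^*\#J_j$ satisfies $H_i\#y-y\#H_j\in\frac\e\ell\cR$. Dividing \eqref{crude} by $E_i-E_j$ on $\{g>\ell\}$ shows that $y\in S(\mu^k)$ implies $y\in S(\mu^{k+1})$. Hence $y\in\cR$. The last assertion of the lemma now follows from the second.
\end{proof}

\subsection{Incoming and outgoing identifications}

\begin{lemma}\label{inner}
On $\Omega_\pm$ there is a symbol $J^\pm\in J+\cR$ with $H\#J^\pm=J^\pm\#\HB$.
\end{lemma}

\begin{proof}
We treat the $j$-th component on $\Omega_+$. Suppose the current approximation has defect $r\in\e\ell^{k-1}\cR$. By Lemma \ref{outer}, $J_j$ has this property with $k=0$. We may assume $r=0$ for $g\ge\delta/2$. With $A_*=i[\nabla P_*,P_*]$, define unitaries by
\[
i\e\partial_tw_*=(W+\e p\cdot A_*)(z_t)\,w_*,\qquad i\e\partial_tw_j=(e_j-E_0)(z_t)\,w_j,\qquad w_*(0)=w_j(0)=1 .
\]
The first is Kato's adiabatic evolution and satisfies $w_*(t)P_*(x)=P_*(x+tp)w_*(t)$. For $g\le\delta$ put
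\[
y(z)=-\frac i\e\int_0^{t_\delta}w_*(t)^{-1}\,(P_*r)(z_t)\,w_j(t)\,dt .
\]
By \eqref{line}, the integrand vanishes near $t_\delta$, and $y=0$ for $g\ge3\delta/4$. We extend $y$ by zero. Then $y=P_*y$, and differentiation along the line gives
\begin{equation}\label{Ly}
-i\e\,p\cdot\nabla_xy+(W+\e p\cdot A_*)y-y(e_j-E_0)=P_*r .
\end{equation}

To estimate $y$, apply $\partial_x^\alpha\partial_p^\beta$, with $|\alpha|+|\beta|\ge1$, to either generator evaluated at $z_s$. The result is $O(\lambda_s^{q-|\alpha|})$, because $s\le C\lambda_s$. Its integral over $[0,t]$, divided by $\e$, is $O(\mu_t^{-1}\lambda^{-|\alpha|})$, where $\mu_t=\mu(z_t)$. Duhamel's formula therefore gives
\[
\|\partial_x^\alpha\partial_p^\beta w(t)\|\le C\lambda^{-|\alpha|}\mu_t^{-|\alpha|-|\beta|},\qquad w=w_*,\,w_j .
\]
The rapid decay of $r(z_t)$ absorbs these powers of $\mu_t$. Since $\int_0^{t_\delta}\mu_t^L\,dt\le C\lambda\mu^L\le C\ell\mu^{L-1}$ for $L\ge1$, we obtain $y\in\ell^k\cR$.

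Subtract $y+(\He-E_j^\e)^{-1}P_*^\perp r$ from the approximation. By \eqref{basic}, \eqref{crude} and \eqref{Ly}, the new defect lies in $\e\ell^k\cR$; here we use $\e\le\ell^2$. Now iterate.
\end{proof}

\begin{lemma}\label{rigid}
Let $y\in S(1)$ on $\Omega_+$ or on $\Omega_-$, and let $H',H''$ be as in \eqref{basic}.

(a) If $H'\#y-y\#H''\in S(\e)$ and $y=O(\delta)$ for $g\ge\delta$, then $y\in S(\sqrt\delta)$.

(b) If $H'\#y=y\#H''$ and $y\in\cR$, then $y=0$.
\end{lemma}

\begin{proof}
Let $w',w''$ be the unitary propagators of $e'(z_t)/\e$ and $e''(z_t)/\e$. By \eqref{basic}, the weak derivative of $w'(t)^{-1}y(z_t)w''(t)$ is bounded. Thus
\begin{equation}\label{transport}
y(z)=w'(t)^{-1}y(z_t)w''(t)+O(|t|).
\end{equation}
Taking $t=\pm t_\delta$ gives $y=O(\delta)$ also for $g\le\delta$. Rescale a box $|x'-x|\le c\lambda$, $|p'-p|\le c$ to unit size and apply the interpolation inequality $\|y\|_{C^k}\le C\|y\|_{C^0}^{1/2}\|y\|_{C^{2k}}^{1/2}$. This proves (a). For (b), apply (a) successively to $\delta^{-k/2}y$, $k=0,1,\dots$.
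\end{proof}

From now on, products of symbols are $\#$-products. We write $\dot A=\frac i\e(H'A-AH'')$, where $H'$ and $H''$ are $H$ or $\HB$ according to the target and the source of $A$. The Leibniz rule holds. We call $A$ \emph{conserved} if $\dot A=0$. Thus $J^\pm$ and their adjoints are conserved.

Lemmas \ref{outer} and \ref{rigid}(b) give $J^\pm J^{\pm*}J^\pm=J^\pm$. Hence
\[
\pi^\pm=J^{\pm*}J^\pm,\qquad \Pi^\pm=J^\pm J^{\pm*}
\]
are conserved projections. By the same lemmas, $\pi^\pm$ is block diagonal. For $g\ge\delta$ we have $\Pi^\pm-P_*=O(\mu)=O(\delta)$, and $[H,P_*]\in S(\e)$. So Lemma \ref{rigid}(a) gives $\Pi^\pm-P_*\in S(\sqrt\delta)$.

We claim that $\Pi^+=\Pi^-$ on $\Omega_0$. The symbol $y=(1-\Pi^-)J^+$ is conserved and satisfies $\Pi^-y=0$. Suppose $y\in S(m)$. The relation $\Pi^-y=0$ gives $P_*y\in S(\sqrt\delta\,m)$. Conservation, \eqref{crude} and {\bf S} give $P_*^\perp y\in S(\sqrt\e\,m)$. By iteration $y=0$. Hence $\Pi^-\Pi^+=\Pi^+$, and by symmetry $\Pi^+\Pi^-=\Pi^-$. Taking adjoints proves the claim. Thus $\Pi^\pm$ define one conserved projection $\Pi$ on $\Omega$.

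On $\Omega_0$ define the conserved symbols
\[
\cS=J^{+*}J^-+(1-\pi^+)(1-\pi^-),\qquad Y_1=\pi^+(1-\pi^-).
\]
The first term of $\cS$ is a partial isometry with initial projection $\pi^-$ and final projection $\pi^+$. Modulo $\cR$ it equals both of them. Therefore
\begin{equation}\label{S}
\cS J^{-*}=J^{+*},\qquad \cS^*\cS=1-Y_1^*Y_1,\qquad \cS-1\in\cR,\qquad Y_1\in\cR .
\end{equation}

\subsection{The hopping operator}

We must cut off $\cS-1$ in phase space without destroying conservation or contractivity. We also need a flux that is positive to all orders. In this subsection, estimates for symbols outside $\cR$ are required only on $\Omega_0\cap\{g\le C\delta\}$, for every $C$.

\begin{lemma}\label{X}
(a) There are conserved symbols $X,Y\in\cR$ on $\Omega_0$, vanishing outside a compact subset of $\Omega$, such that $X=\cS-1$ near $\cZ$ and
\begin{equation}\label{contr}
X+X^*+X^*X=-Y^*Y .
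\end{equation}
(b) There are $\Theta_1=\Theta_1^*\in S(1)$ and $C_1\in S(\lambda^{-1/2})$ such that $\Theta_1=\Theta$ for $|u|\ge\kappa$ and $\dot\Theta_1=C_1^*C_1$.
\end{lemma}

\begin{proof}
We first solve $\dot y=r$ for block diagonal $r\in S(\e^s/\lambda)$. By \eqref{basic}, the leading part of the equation in block $j$ is
\[
p\cdot\nabla_xy+i[\,p\cdot A_j+b_j/\e,\ y\,]=r,
\]
with a pointwise commutator. By \eqref{udot} we may use $u$ as the parameter along the lines. Then $|d\log\lambda/du|\le C$, and the equation has coefficients in $S(1)$ on a bounded interval. So the solution vanishing on $\{u=a\}$, for a given $|a|<\kappa_0$, lies in $S(\e^s)$. The error in \eqref{basic} leaves a remainder in $S(\e^s)\subset S(\delta\e^s/\lambda)$, and we iterate.

The resulting solution $y\in S(\e^s)$ is self-adjoint if $r$ is. It is supported within $O(\delta)$ of $\operatorname{supp}r$. It vanishes on either side of $\{u=a\}$ on which $r$ vanishes. In particular, $r\in S(1)$ gives $y\in S(\delta)$.

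(a) Choose real smooth functions with $\xi^2+\xi'^2=1$, where $\xi\in C_c^\infty(\Omega)$ equals $1$ near $\cZ$. Since $\dot\xi,\dot\xi'\in S(1)$, both can be made conserved by corrections in $S(\delta)$. Let $V_0$ be the column of the two corrected symbols. Then $V_0^*V_0\in1+S(\delta)$. The binomial series therefore defines a conserved isometry
\[
V=V_0(V_0^*V_0)^{-1/2}=\begin{pmatrix}\Xi\\ \Xi'\end{pmatrix}.
\]
The symbol $\Xi$ equals $1$ near $\cZ$ and vanishes outside an $O(\delta)$-neighbourhood of $\operatorname{supp}\xi$. With $\widetilde\cS=\cS\oplus1$, put
\[
X=\Xi^*(\cS-1)\Xi=V^*\widetilde\cS V-1,\qquad
Y=\begin{pmatrix}Y_1\Xi\\ (1-VV^*)(\widetilde\cS-1)V\end{pmatrix}.
\]
Since $1-VV^*$ is a projection annihilating $V$, \eqref{S} gives
\[
(1+X)^*(1+X)=V^*\widetilde\cS^*\widetilde\cS V-V^*\widetilde\cS^*(1-VV^*)\widetilde\cS V=1-Y^*Y .
\]

(b) Let $c_0$ be the pointwise square root of $p\cdot\nabla_x\theta(u)$. By \eqref{udot}, $c_0\in S(\lambda^{-1/2})$. The symbol $r=c_0\#c_0-\dot\Theta$ lies in $S(1)$ and is supported in $\{|u|\le\kappa\}$. Solve $\dot y_\pm=r$ with $y_\pm=0$ for $\pm u\ge\kappa$. Then $Z=1+y_--y_+\in1+S(\delta)$ is conserved and self-adjoint. Take $\Theta_1=Z^{-1/2}(\Theta+y_-)Z^{-1/2}$ and $C_1=c_0Z^{-1/2}$.
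\end{proof}

We can now define the operators of Theorem \ref{main}. Let $\Theta'=\theta(u-3\kappa)$ and $\Theta''=\theta(4u-6\kappa)$. The steps of $\Theta,\Theta'',\Theta'$ lie in $[-\kappa,\kappa]$, $[\frac54\kappa,\frac74\kappa]$ and $[2\kappa,4\kappa]$, respectively. Put $K=\dot\Theta X$, which is \eqref{K}, and
\begin{align*}
T&=(1-\Theta)J^{-*}+\Theta J^{+*},& R&=(\Pi-JT)\,\Theta''J^+,\\
T'&=(1-\Theta')J^{-*}+\Theta'J^{+*},& R'&=(\Pi-JT)(1-\Theta'')J^- .
\end{align*}
We have $\Pi-JT\in\cR$ and $T\Pi=T$. Moreover $\Theta''J^+T=\Theta''\Pi$ and $(1-\Theta'')J^-T'=(1-\Theta'')\Pi$. With \eqref{S} this gives
\begin{equation}\label{ident}
\Pi=(J+R)T+R'T',\qquad \dot T=\dot\Theta(J^{+*}-J^{-*})=KT'\quad\text{near }\cZ .
\end{equation}
Before quantization we multiply the symbols $J,T,T',R,R',\Pi$ by $\xi$. Part (a) of Theorem \ref{main} is now proved.

\subsection{Propagation estimates}

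We say that $\varphi$ is \emph{negligible on} a set if $a\varphi=O(\e^\infty)$ for all $a\in S(1)$ supported in that set. Let $\mathsf H$ be $H$ or one of the $H_j$, with associated symbol $e$. For real $\rho(t,x,p)$ define the self-adjoint symbol
\[
D\rho=\partial_t\rho+(p+\nabla_pe)\cdot\nabla_x\rho-\nabla_xe\cdot\nabla_p\rho,
\]
where the products are pointwise.

\begin{lemma}\label{comm}
Let $\varphi(t)=e^{-i\mathsf Ht/\e}\varphi$, $\|\varphi\|\le1$, on a bounded interval $[0,t_0]$. Let $\zeta=1$ or $\zeta\in C_c^\infty(\Omega;\R)$, and let $\varphi(t)$ be negligible on $\operatorname{supp}(1-\zeta)$. Suppose the layer $\{\alpha\le\rho\le\beta\}\cap\operatorname{supp}\zeta$, with $\alpha<\beta$, stays in a compact subset of $\Omega$. On this layer assume one of the following:

(a) $\rho$ is smooth and independent of $\e$, and $D\rho\ge c>0$;

(b) $\rho\in S(1)$, $\partial_t\rho\in S(1/\lambda)$, and $D\rho\ge c/\lambda$.

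\noindent If $\varphi(0)$ is negligible on $\{\rho(0)\le\beta\}$, then $\varphi(t)$ is negligible on $\{\rho(t)\le\alpha\}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $m=1$ in case (a) and $m=1/\lambda$ in case (b). Choose closed intervals $I_k\subset(\alpha,\beta)$, each lying in the interior of the previous one. Let $\eta_k$ be smooth, equal to $1$ to the left of $I_k$ and to $0$ to its right. We require $(\eta_k^2)'=-d_k^2$, with $d_k$ smooth and positive inside $I_k$. Let $B_k$ and $F_k$ have the symbols $\zeta\eta_k(\rho)$ and $\zeta d_k(\rho)(D\rho)^{1/2}$. Terms containing derivatives of $\zeta$ are negligible on $\varphi(t)$. The calculus therefore gives
\[
\frac d{dt}\|B_k\varphi\|^2=-\|F_k\varphi\|^2+\langle\varphi,r_k\varphi\rangle+O(\e^\infty),
\]
with $r_k\in S(\sqrt\e\,m)$ supported in $\{\rho\in I_k,\ \zeta\ge\frac12\}$.

The operator $r_0$ is bounded. For $k\ge1$, the symbol $F_{k-1}$ is elliptic in $S(m^{1/2})$ on $\operatorname{supp}r_k$. Symbolic division gives $|\langle\varphi,r_k\varphi\rangle|\le C\sqrt\e\,\|F_{k-1}\varphi\|^2+O(\e^\infty)$. By induction,
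\[
\sup_t\|B_k\varphi\|^2+\int_0^{t_0}\|F_k\varphi\|^2dt=O(\e^{k/2}).
\]
Since $\eta_k(\rho)=1$ on $\{\rho\le\alpha\}$, the lemma follows.
\end{proof}

A first consequence is \emph{finite speed of propagation}. Let $Z_1\subset\Omega$ be compact and let $Z_2\subset\Omega$ be a compact neighbourhood of it. A solution localized in $Z_1$ at time $0$ remains localized in $Z_2$ for a fixed positive time. Indeed, choose $\rho_0\in C_c^\infty(Z_2)$ equal to $1$ near $Z_1$. Then apply (a) with $\rho=\rho_0+Ct$ for large $C$, $\zeta=1$, $\alpha=\frac13$, $\beta=\frac23$ and $t_0=1/(4C)$.

Fix a compact neighbourhood $\Omega'\subset\Omega$ of $\operatorname{supp}\xi$.

\begin{lemma}\label{out}
There are $\tau,c>0$ with the following property. Let $-\kappa_0<a'<a<\kappa_0$, and let $A\in\ell^{-1}\cR$ be supported in $\Omega'\cap\{u\ge a\}$. Then, uniformly for $0\le t\le\tau$, $U(t)A$ is negligible on $\{u\le a'\}\cup\{\lambda\le ct\}$.
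\end{lemma}

\begin{proof}
Let $\rho=(f-\nu t/2)/\lambda=u-\nu t/(2\lambda)$. Where $|\rho|\le\kappa_0$ we have $t\le C\lambda$, so $\rho\in S(1)$ and $\partial_t\rho\in S(1/\lambda)$. By the choice of $\kappa_0$,
\[
D\rho=(p\cdot\nabla_xf-\nu/2-\rho u)/\lambda+O(1)\ge\nu/(8\lambda)
\]
there, provided $g\le\delta_1$ for a small fixed $\delta_1$.

Choose $\zeta\in C_c^\infty(\Omega\cap\{g<\delta_1\})$ equal to $1$ near $Z_1=\Omega'\cap\{g=0\}$. The range of $A$ is localized in $Z_1$. By finite speed there is $\tau>0$ such that $U(t)A$ is negligible on $\operatorname{supp}(1-\zeta)$ for $t\le\tau$. Apply Lemma \ref{comm}(b) with $\alpha=a'$ and $\beta\in(a',a)$. For small $c$, the set $\{\rho\le a'\}$ contains the part of $\{u\le a'\}\cup\{\lambda\le ct\}$ in $\Omega$.
\end{proof}

This fixes $\tau$.

\subsection{Stability and the proof of Theorem \ref{main}}

Let $G(t)\phi_0$ denote the solution of \eqref{hop} with $\phi_0'=0$.

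\begin{proposition}\label{stab}
For every $M$, $\|G(t)\|\le C(1+t)/\e$ for $0\le t\le\e^{-M}$ and small $\e$.
\end{proposition}

\begin{proof}
Let $\|\phi_0\|=1$ and $\phi(t)=G(t)\phi_0$. Since $\|K\|\le C/\sqrt\e$, we have $\|\phi(t)\|^2\le C/\e$ for $t\le2\tau$. Fix $t_0\in[2\tau,\e^{-M}]$ and put $\mathcal N=\int_0^{t_0}\|\phi\|^2dt$. Then $\int_0^{t_0}\|v\|^2dt\le\mathcal N$. Every error below is a negligible operator applied to values of $v$, or to their integrals over bounded intervals. In total these errors contribute $O(\e^\infty)\mathcal N$, and we suppress them.

\emph{Step 1: the solution on the support of $K$.} For $t>\tau$,
\[
\bigl(\partial_t+\tfrac i\e\HB\bigr)v(t)=U(\tau)Kv(t-\tau).
\]
By Lemma \ref{out}, the right-hand side is annihilated by every $B\in\cR$ supported in $\Omega'$. For such $B$,
\begin{equation}\label{free}
\bigl(\partial_t+\tfrac i\e\HB\bigr)Bv=\dot Bv,\qquad \frac d{dt}\langle v,Bv\rangle=\langle v,\dot Bv\rangle .
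\end{equation}
Take $B_0=(\Theta-\Theta')X$, so that $\dot B_0=K-\dot\Theta'X$. For $t\ge2\tau$, Duhamel's formula gives
\begin{align*}
\phi(t)-v(t)&=\int_{t-\tau}^tU(t-s)Kv(s)\,ds\\
&=B_0v(t)-U(\tau)B_0v(t-\tau)+\int_{t-\tau}^tU(t-s)\dot\Theta'Xv(s)\,ds .
\end{align*}
The symbol $K^*$ is supported in $\{|u|\le\kappa\}$ and $\dot\Theta'$ in $\{u\ge2\kappa\}$. So $K^*$ annihilates the last two terms, by Lemma \ref{out}. Thus $K^*\phi=(K^*+K^*\Theta X)v$.

\emph{Step 2: the flux inequality.} By Step 1, for $t\ge2\tau$,
\[
\frac d{dt}\|\phi\|^2=2\operatorname{Re}\langle\phi,Kv\rangle
=\bigl\langle v,\bigl(\dot\Theta X+X^*\dot\Theta+X^*(\Theta\dot\Theta+\dot\Theta\Theta)X\bigr)v\bigr\rangle .
\]
Put
\[
B=\Theta X+X^*\Theta+X^*\Theta^2X+Y^*\Theta_1Y\in\cR .
\]
This symbol vanishes for $u\le-\kappa$. By \eqref{contr} it also vanishes for $u\ge\kappa$. It therefore extends by zero from $\Omega_0$, and \eqref{free} applies to it. Since $X$ and $Y$ are conserved and $\dot\Theta_1=C_1^*C_1$,
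\begin{equation}\label{flux}
\frac d{dt}\bigl(\|\phi\|^2-\langle v,Bv\rangle\bigr)=-\|C_1Yv\|^2\le0 .
\end{equation}

\emph{Step 3: the correction is small on average.} The operator $BU(r)B$ is bounded. By Lemma \ref{out} and its adjoint, it is negligible for $C\delta\le|r|\le\tau$. Schur's test for the kernel $BU(r-r')B$ on $[0,\tau]^2$ gives
\[
\int_0^\tau\|BU(r)\varphi\|^2dr\le C\delta\|\varphi\|^2 .
\]
For $\tau/2\le r\le\tau$, the difference $U(r)\phi(t-r)-v(t)=\int_r^\tau U(s)Kv(t-s)\,ds$ is annihilated by $B$. Hence $Bv(t)=BU(r)\phi(t-r)$. Averaging over $r$ and integrating over $t$ yields
\[
\int_{2\tau}^{t_0}\|Bv\|^2dt\le C\delta\,\mathcal N .
\]

By \eqref{flux}, $\|\phi(t)\|^2\le C/\e+\|v(t)\|\,\|Bv(t)\|$ for $t\ge2\tau$. Integrating, and restoring the errors, we find
\[
\mathcal N\le Ct_0/\e+\bigl(C\sqrt\delta+O(\e^\infty)\bigr)\mathcal N .
\]
Thus $\mathcal N\le Ct_0/\e$. Finally, $\|\phi(t_0)\|\le1+\|K\|\sqrt{t_0\mathcal N}\le C(1+t_0)/\e$.
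\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
All equalities below hold modulo $O(\e^\infty)$, uniformly for $t\le t_\e$. Since $\psi(t)$ is localized in $\cZ$, symbol identities valid near $\cZ$ may be applied to it. In particular $(1-\Pi)\psi(t)$ solves the Schr\"odinger equation with negligible source and negligible initial value. As $t_\e\le\e^{-M}$, we get $\psi(t)=\Pi\psi(t)$. By \eqref{ident},
\begin{equation}\label{exact}
\psi=(J+R)T\psi+R'T'\psi,\qquad \bigl(\partial_t+\tfrac i\e\HB\bigr)T\psi=KT'\psi .
\end{equation}

Let $A$ be $K$ or $R'$. Its symbol is supported in $\{u\le\frac74\kappa\}$. On the other hand, $\dot T'=\dot\Theta'(J^{+*}-J^{-*})\in\ell^{-1}\cR$ is supported in $\{u\ge2\kappa\}$. Duhamel's formula and Lemma \ref{out} give
\[
AT'\psi(t)=AU(s)T'\psi(t-s),\qquad 0\le s\le\min(t,\tau).
\]
Moreover $T-T'\in\cR$ is supported in $\{u\ge-\kappa\}$, so $AU(\tau)(T-T')$ is negligible. Therefore
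\begin{equation}\label{old}
AT'\psi(t)=\begin{cases}AU(t)T'\psi_0,&t<\tau,\\ AU(\tau)T\psi(t-\tau),&t\ge\tau.\end{cases}
\end{equation}
With $A=K$, this says that $T\psi$ solves \eqref{hop} up to a negligible source $r(t)$. Hence
\[
T\psi(t)-\phi(t)=\int_0^tG(t-s)r(s)\,ds,
\]
which is negligible by Proposition \ref{stab}. With $A=R'$, \eqref{old} now gives $R'T'\psi=R'v$. Inserting both relations into \eqref{exact} proves \eqref{est}.
\end{proof}

\subsection{Globally transversal crossings}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that $B=Q_z(H-z)+O(\e^k)$, with $Q_z$ holomorphic in a fixed complex neighbourhood of $\Delta$. Multiply by the resolvent of $H$ restricted to $\operatorname{Ran}\mathbf 1_\Delta(H)$, and integrate over a contour around $\Delta$. The term $Q_z$ drops out, so $B\mathbf 1_\Delta(H)=O(\e^k)$. We use this twice, with $k$ arbitrary.

First let $B=1-a$, where $a\in C_c^\infty$ equals $1$ near the compact set $\cZ$. On $\operatorname{supp}B$, the symbol $\frac12p^2+\He-z$ is uniformly elliptic for $z$ near $\Delta$. The usual parametrix provides $Q_z$. Thus $\operatorname{Ran}\mathbf 1_\Delta(H)$ is localized in $\cZ$, and this space is invariant under the evolution.

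Next let $B=a(1-\Pi)$, with $a$ as before and supported where $\xi=1$. For large $C$ the symbol $H+C\Pi-z$ is elliptic on $\operatorname{supp}a$, because $\Pi-P_*\in S(\sqrt\delta)$ and the rest of the spectrum lies above $\Delta$. As $\Pi$ commutes with $H$, we may take $Q_z=a(H+C\Pi-z)^{-1}(1-\Pi)$, with the inverse understood as a parametrix. Hence $\Pi\psi_0=\psi_0+O(\e^\infty)$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Locally transversal crossings}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\Psi(t)=e^{-iHt/\e}JP_\Gamma$. Since $\Gamma$ lies off the crossing, Lemma \ref{outer} gives $\Pi\Psi(0)=\Psi(0)$ and $T\Psi(0)=T'\Psi(0)=P_\Gamma$, up to negligible operators. It remains to prove that $\Psi(t)$ is localized in $\cZ$.

Suppose this holds up to a time $t_0<t_*$; it does for $t_0=0$. By finite speed, $\Psi$ is localized in a compact subset of the interior of $\{\xi=1\}$ up to time $t_0'=\min(t_0+\tau_1,t_*)$, with $\tau_1>0$ independent of $t_0$. On $[0,t_0']$ we then have $\Psi=\Pi\Psi$. Let $\mathcal W$ be the closed set of points $(t,z)$, $0\le t\le t_0'$, near which $\Psi$ is not negligible. It suffices to show that each point of $\mathcal W$ is the endpoint of a broken trajectory starting in $\Gamma$ on band $j$.

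Off the crossing, $\Psi=\sum_iJ_iJ_i^*\Psi$. So there $\mathcal W$ is the union of the corresponding sets $\mathcal W_i$ for $J_i^*\Psi$. Also, $J_i^*\Psi$ solves the Schr\"odinger equation for $H_i$ microlocally. By Egorov's theorem, $\mathcal W_i$ is invariant under the flow of $\frac12p^2+E_i$. We follow this flow backwards until it reaches time $0$ or a point $(t_1,x_1,p_1)\in\mathcal W$ with $x_1\in\cC$.

In the second case $t_1>0$. Let $L>0$ bound $\nabla\He$ near $x_1$. For small fixed $s>0$ put
\[
\rho=\Bigl(s^2+\frac{|x-x_1-(t-t_1)p_1|^2}{s}+\frac{|p-p_1|^2}{L^2}\Bigr)^{1/2}+3(t-t_1),\qquad t\ge t_1-s .
\]
On $\{\rho\le3s\}$ we have $|p-p_1|\le6Ls\le\sqrt s$, and therefore $D\rho\ge1$. Since $\rho(t_1,x_1,p_1)=s$, Lemma \ref{comm}(a) with $\alpha=2s$ and $\beta=3s$ shows that $\mathcal W$ contains a point $(t_1-s,x_s,p_s)$ with
\[
x_s=x_1-sp_1+O(s^{3/2}),\qquad p_s=p_1+O(s).
\]
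For small $s$ we have $f(x_s,p_s)<0$. So this point is off the crossing and lies in some $\mathcal W_i$.

Near $\cC$, every band flow satisfies $d(g^2)/dt=2f$ and $df/dt\ge\nu-Cg\ge\nu/2$. Along the backward trajectory from $(x_s,p_s)$ we thus have $g^2\ge\nu r^2/2$ after time $r$, for $r$ up to a fixed constant or until time $0$. Let $s\to0$ along a subsequence with constant $i$. By the Arzel\`a--Ascoli theorem we obtain a trajectory of band $i$ that ends at $(t_1,x_1,p_1)$ and lies in $\mathcal W_i$ before $t_1$.

Each such continuation goes back by a fixed time, so finitely many reach $t=0$. There $\mathcal W_i$ is empty for $i\neq j$, and $\mathcal W_j$ is contained in $\Gamma$. This produces the required broken trajectory. Hence $\Psi$ is localized in $\cZ$ up to $t_0'$, and finitely many steps reach $t_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LZ}]
Since $\pi^\pm$ are block diagonal, $X_{ij}=J_i^{+*}J_j^-$ near $\cZ$ for $i\ne j$. This equals the pointwise product up to $O(\sqrt\e)$. Apply \eqref{transport} to $J_i^+$ and $J_j^-$ with the times $\pm t$, where $t=s\sqrt\e$ and $s$ is large and fixed. By \eqref{line}, $J_i^\pm(z_{\pm t})=P_i(z_{\pm t})+O(s^{-2})$. On $\operatorname{Ran}P_*$, the propagator of $\He(z_t)/\e$ differs from $w_*$ by a phase and by $O(t)$. Hence
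\[
\|X_{ij}\|=\bigl\|P_i(z_t)\,w_*(t)\,w_*(-t)^{-1}P_j(z_{-t})\bigr\|+O(s^{-2}+s\sqrt\e).
\]
In a frame of $\operatorname{Ran}P_*$ parallel along the line, the generator of $w_*(r)$ is $W+rW'+O(r^2)$. Dropping the last term changes the right-hand side by $O(s^3\sqrt\e)$.

The Landau--Zener formula \cite{Ze} states that, for $i\e\partial_rw=(W+rW')w$, the probability of a transition between the two eigenspaces during $[-s\sqrt\e,s\sqrt\e]$ tends to the exponential in \eqref{LZf} as $s\to\infty$. The convergence is locally uniform in $W/\sqrt\e$ and $W'\ne0$. Here $\|W'\|^2=p\cdot\nabla_xf+O(g)$ is bounded below. Letting $\e\to0$ and then $s\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CdV} Y. Colin de Verdi\`ere, The level crossing problem in semi-classical analysis I, II, \emph{Ann. Inst. Fourier} 53 (2003), 1023--1054; 54 (2004), 1423--1441.
\bibitem{Cu} M. Curely, Propagation of wave packets close to conical intersections, arXiv:2509.06420.
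\bibitem{FGH} C. Fermanian Kammerer, S. Gamble, L. Hari, Propagation of coherent states through conical intersections, arXiv:2112.11784.
\bibitem{FG} C. Fermanian Kammerer, P. G\'erard, Mesures semi-classiques et croisement de modes, \emph{Bull. Soc. Math. France} 130 (2002), 123--168.
\bibitem{FL} C. Fermanian Kammerer, C. Lasser, Propagation through generic level crossings: a surface hopping semigroup, \emph{SIAM J. Math. Anal.} 40 (2008), 103--133.
\bibitem{FLR} C. Fermanian Kammerer, C. Lasser, D. Robert, Asymptotic initial value representation of the solutions of semi-classical systems presenting smooth codimension one crossings, arXiv:2305.17053.
\bibitem{Ha} G. A. Hagedorn, Molecular propagation through electron energy level crossings, \emph{Mem. Amer. Math. Soc.} 111 (1994).
\bibitem{IK} H. Isozaki, H. Kitada, Modified wave operators with time-independent modifiers, \emph{J. Fac. Sci. Univ. Tokyo} 32 (1985), 77--104.
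\bibitem{LT} C. Lasser, S. Teufel, Propagation through conical crossings: an asymptotic semigroup, \emph{Comm. Pure Appl. Math.} 58 (2005), 1188--1230.
\bibitem{MS} A. Martinez, V. Sordoni, Twisted pseudodifferential calculus and application to the quantum evolution of molecules, \emph{Mem. Amer. Math. Soc.} 200 (2009).
\bibitem{NS} G. Nenciu, V. Sordoni, Semiclassical limit for multistate Klein--Gordon systems: almost invariant subspaces and scattering theory, \emph{J. Math. Phys.} 45 (2004), 3676--3696.
\bibitem{PST} G. Panati, H. Spohn, S. Teufel, Space-adiabatic perturbation theory, \emph{Adv. Theor. Math. Phys.} 7 (2003), 145--204.
\bibitem{SZ} J. Sj\"ostrand, M. Zworski, Quantum monodromy and semi-classical trace formulae, \emph{J. Math. Pures Appl.} 81 (2002), 1--33.
\bibitem{ST} H. Spohn, S. Teufel, Adiabatic decoupling and time-dependent Born--Oppenheimer theory, \emph{Commun. Math. Phys.} 224 (2001), 113--132.
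\bibitem{Te} S. Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics}, Lecture Notes in Math. 1821, Springer, 2003.
\bibitem{Ze} C. Zener, Non-adiabatic crossing of energy levels, \emph{Proc. Roy. Soc. London A} 137 (1932), 696--702.
\end{thebibliography}
\end{document}
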